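# Bose-Hubbard ladder in an effective magnetic field: exact laws for critical slowing down in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a few trapped bosons on a flux ladder show slow collective modes near the vortex-Meissner transition (Tschischik, Moessner and Haque, Phys. Rev. A **92**, 023845 (2015)). We prove this effect for the full Bose-Hubbard model, for every particle number $N$ and every repulsion $U$, including hard-core bosons. In a weak trap of strength $\kappa$, the dipole and breathing motions are slowed by a factor at least of order $(\kappa N^2)^{-1/6}$. At fixed $N$ we derive the exact weak-trap limit of the spectrum and dynamics. Frequencies scale as $\kappa^{2/3}$, and all fixed $U>0$ lead to one universal gas, which does not fermionize. For large trap shifts in a dilute system we prove a critical counterpart of Kohn's theorem: the center of mass follows a lemniscatic function whose period is independent of $N$ and $U$.

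## I. Introduction

A magnetic flux through a two-leg ladder makes hopping along the legs compete with hopping along the rungs. Strong rung hopping gives a Meissner phase, and weak rung hopping gives a vortex phase [1]. Both have been observed with cold atoms [2]. At the single-particle transition between them, the bottom of the band is quartic.

Tschischik, Moessner and Haque found that the dipole and breathing modes of a trapped cloud become slow near this point [3]. Their evidence was exact diagonalization for up to four bosons and Gutzwiller dynamics for seven. They gave no scaling law, and their calculations do not decide whether the effect survives for many strongly interacting particles.

A similar softening occurs in spin-orbit-coupled condensates [4]. Li, Martone and Stringari bounded the dipole frequency by a sum rule containing the spin susceptibility, which they evaluated in mean-field theory [5]. Bogoliubov calculations also give a soft breathing mode [6]. For one particle, the reduction to a quartic oscillator is familiar from the Rabi model [7]. Uniform one-dimensional gases near such a Lifshitz point have been treated by field theory and numerics [8].

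Rigorous bounds on bosonic transport are also available [9]. The closest to our problem is that of Osborne, Yin and Lucas, who bound the mean velocity by a power of the energy per particle [10]. A bound of that type does not vanish for a weak quench, and it cannot establish the effect seen in Ref. [3].

Here we treat the interacting lattice model without a mean-field approximation. The central result is a speed limit proportional to the square root of the energy injected by the quench. Its prefactor is small near the transition, and its constant is independent of $N$ and $U$. We then show that the resulting time scale is attained, and obtain the motion itself for small and for large trap shifts.

Section II writes the kinetic energy as a sum of squares. Section III treats the low-energy states, Sec. IV proves the slowing down, and Sec. V treats large shifts. Section VI discusses what remains open. Three derivations are placed in appendices.

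## II. System and Hamiltonian

We take $N$ bosons on an infinite ladder with flux $0<\phi<\pi$. The leg hopping, the lattice spacing and $\hbar$ equal one. With $c=\cos(\phi/2)$ and $s=\sin(\phi/2)$, the Hamiltonian is $H=T+V+W$, where

$$
\begin{aligned}
T&=-\sum_{l,\mu}(b^\dagger_{l\mu}b_{l+1,\mu}+\text{h.c.})-K\sum_l(e^{-i\phi l}b^\dagger_{lL}b_{lR}+\text{h.c.})+(2c+K)N,\\
V&=UD,\qquad D=\tfrac12\sum_{l,\mu}n_{l\mu}(n_{l\mu}-1),\qquad W=\frac\kappa2\sum_{j=1}^N x_j^2 .
\end{aligned}\tag{1}
$$

Here $\mu=L,R$ labels the legs, $x_j$ is the rung of particle $j$, and $0\le U\le\infty$. For $U=\infty$ we restrict to $D=0$ and set $V=0$. The bare trap frequency is $\omega_0=\sqrt{2\kappa}$, and the levels are $E_0\le E_1\le\dots$. We define

$$
K_c=\frac{2s^2}{c},\qquad \Delta=K-K_c,\qquad \alpha=\frac{c}{2s},\qquad \beta=\frac{\alpha^2}{c}=\frac1{2K_c}.
$$

Unless stated otherwise, constants $C$ and the constants implied by $\lesssim$, $\asymp$, $O(\cdot)$ and "small" depend only on $\phi$. An overline denotes an expectation value per particle. At fixed $N$ both $T$ and $V$ are bounded, so the equations of motion used below hold for all states of finite energy.

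### A. Kinetic energy as a sum of squares

Write a single-particle state as $v=(f,g)$, with

$$
\psi_{L,R}(l)=e^{\mp i\phi l/2}\,(f_l\mp ig_l)/\sqrt2 ,
$$

and let $\nabla f_l=f_{l+1}-f_l$. Its kinetic energy is

$$
\sum_l\Big[c|\nabla f_l|^2+c|\nabla g_l|^2+2K|g_l|^2+2s\,\mathrm{Re}(f_l^*g_{l+1}-g_l^*f_{l+1})\Big].
$$

After cancellation of telescoping terms, this equals $h[v]+2\Delta\|g\|^2$, where

$$
h[v]=\sum_l h_l[v],\qquad h_l[v]=c|\xi_l|^2+\frac1c|\nabla g_l|^2,\qquad \xi_l=\nabla f_l-\frac{g_l+g_{l+1}}{2\alpha}.\tag{2}
$$

Thus $T=T_c+2\Delta N_g$, where $T_c\ge0$ is the sum of $h$ over particles and $N_g$ counts particles in the $g$ component.

The definition of $\xi$ can be written as

$$
g=\alpha(\nabla f-\xi)-\tfrac12\nabla g.\tag{3}
$$

It gives $\|\nabla^2f\|^2\lesssim h[v]$. Since $\|\nabla f\|^2\le\|f\|\|\nabla^2f\|$, it also gives

$$
\gamma[v]:=\|\nabla f\|^2+\|g\|^2\lesssim\|v\|\,h[v]^{1/2}.
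$$

Let $\Gamma$ be the sum of $\gamma$ over particles, and let $k_j\in(-\pi,\pi]$ be the quasimomenta in the $(f,g)$ representation. For every $q>0$ we then have

$$
\sum_jk_j^4\lesssim T_c,\qquad \sum_jk_j^2\lesssim T_c+N_g,\qquad N_g\le\Gamma\lesssim q^2N+q^{-2}T_c.\tag{4}
$$

Taking $q^2$ to be a large multiple of $|\Delta|$ yields

$$
H\ge\tfrac12T_c+V+W-C\Delta^2N.\tag{5}
$$

We also use $T\ge\sum_je(k_j)$, where the lower band is

$$
\begin{aligned}
e(k)&=K+2c(1-\cos k)-\sqrt{K^2+4s^2\sin^2k}\\
&=(c\Delta/K)k^2+[\beta+O(\Delta)]k^4+O(k^6).
\end{aligned}\tag{6}
$$

The estimate behind Eq. (5) shows that $e(k)\ge-C\Delta^2$.

### B. Close pairs of bosons

Let $m_l$ count the particles on the plaquette formed by rungs $l$ and $l+1$. Uniformity in $U$ will come from the inequality

$$
M:=\sum_lm_l(m_l-1)\lesssim T_c+D.\tag{7}
$$

It suffices to prove it for one plaquette containing $m\ge2$ bosons. Let $T_l$ be the sum of $h_l$ over these bosons, and let $D_l$ be the part of $D$ on the four sites. For $m\ge8$ we have $D_l\ge(m^2/4-m)/2\ge m^2/16$. For $2\le m<8$ the space is finite-dimensional, so we need only show that $T_l+D_l$ has no null vector.

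The kernel of $h_l$ is spanned by $(f,g)=(1,0)$ and $(x,\alpha)$. Apart from gauge phases, these are the site functions $1$ and $\zeta=x\mp i\alpha$. The function $\zeta$ takes four distinct values on the plaquette.

A bosonic null vector of $T_l$ therefore has the form $a_0+a_1(\zeta_1+\zeta_2)+a_2\zeta_1\zeta_2$, with coefficients depending on the other particles. If $D_l$ also annihilates it, then $a_0+2a_1\zeta+a_2\zeta^2$ has four roots. The vector is zero, which proves Eq. (7).

## III. Low-energy states near the transition

### A. Energy and size of the cloud

The relevant momentum and length scales are

$$
q_*=\Big[\kappa+\min\big(\kappa N^2,\;UN\sqrt\kappa\big)\Big]^{1/6},\qquad R=\frac{q_*^2}{\sqrt\kappa}\ge\frac1{q_*}.\tag{8}
$$

Note that $q_*\le(2\kappa N^2)^{1/6}$ for every $U$. We call $|\Delta|\le q_*^2$ the critical window.

**Result 1.** *If $q_*$ is small, then*

$$
E_0\lesssim Nq_*^2\,(q_*^2+|\Delta|).\tag{9}
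$$

*In the critical window, every ground state has root-mean-square radius $\asymp R$.*

To prove Eq. (9), take a normalized orbital in which $f$ is a smooth bump of length $\ell$ and $g=\alpha\nabla f$. Then $\xi=-\nabla^2f/2$, so $h[v]\lesssim\ell^{-4}$.

If $UN\sqrt\kappa\le\kappa N^2$, put all particles in one such orbital with $\ell=R$. The value of $T_c+V+W$ per particle is $O(\ell^{-4}+\kappa\ell^2+UN/\ell)=O(q_*^4)$.

Otherwise use $N$ adjacent disjoint orbitals with $\ell=1/q_*$. The value is then $O(\ell^{-4}+\kappa N^2\ell^2)=O(q_*^4)$.

In both cases Eq. (4) gives $\langle N_g\rangle\lesssim Nq_*^2$, and Eq. (9) follows. Equation (5) then bounds the radius from above. The lower bound is derived in Appendix A.

### B. Spectrum in a weak trap

Fix $N$, put $\varepsilon=(K_c\kappa)^{1/6}$, and let $\kappa\to0$ with

$$
\frac{2c\Delta}{\varepsilon^2}\to\lambda\in\mathbb R,\qquad \frac{K_cU}{\varepsilon^3}\to u\in[0,\infty].\tag{10}
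$$

In the variables $y=\varepsilon x$ and $p=-i\partial_y$, define the bosonic Hamiltonian

$$
\mathcal H=\sum_j\big(p_j^4+\lambda p_j^2+y_j^2\big)+u\sum_{i<j}\delta(y_i-y_j).\tag{11}
$$

It is defined as a quadratic form on symmetric functions in the Sobolev space $H^2(\mathbb R^N)$ with finite trap energy. For $u=\infty$ the functions must vanish at coincidence. The spectrum $\mathcal E_0\le\mathcal E_1\le\dots$ is discrete.

**Result 2.** *For each $n$,*

$$
\frac{E_n}{\beta\varepsilon^4}\to\mathcal E_n(N,\lambda,u),\qquad\text{where}\quad \beta\varepsilon^4=\frac{\kappa^{2/3}}{2K_c^{1/3}}.\tag{12}
$$

*Along subsequences, the rescaled eigenvectors converge in norm to an eigenbasis of $\mathcal H$.*

The proof is in Appendix B. Expansion in these eigenbases shows that convergent initial states also have convergent dynamics, uniformly for bounded $\beta\varepsilon^4t$.

For $N=1$ and $\lambda=0$, Eq. (11) is the quartic oscillator, with lowest levels $1.0604$, $3.7997$ and $7.4557$ [11]. At $K=K_c$ the dipole frequency is thus asymptotically $1.37\,K_c^{-1/3}\kappa^{2/3}$, and the ratio of breathing to dipole frequency tends to $2.33$.

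### C. Absence of fermionization

Every fixed $U>0$ gives $u=\infty$, so the limiting spectrum does not depend on $U$. With a quadratic band, impenetrable bosons would have the spectrum of free fermions [12]. Here they do not:

*For $u=\infty$ and $N\ge2$, the energy $\mathcal E_0$ is strictly larger than the sum of the $N$ lowest single-particle levels.*

This is a many-body counterpart of the anomalous threshold scattering known for power-law bands [13].

For the proof, note that a symmetric $H^2$ function has zero normal derivative on a coincidence plane. If the function vanishes there, its whole gradient vanishes there. Its antisymmetric extension from $y_1<\dots<y_N$ is then a fermionic trial state with the same energy.

In momentum space the one-particle problem is a Schrödinger equation with an even confining potential, so its levels are simple. Equality of the two energies would therefore force the Slater determinant of the lowest orbitals $\boldsymbol\varphi=(\varphi_0,\dots,\varphi_{N-1})$ to have zero gradient at coincidence. In particular,

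$$
\det[\boldsymbol\varphi(0),\boldsymbol\varphi'(0),\boldsymbol\varphi(y_3),\dots,\boldsymbol\varphi(y_N)]=0\quad\text{for all }y_3,\dots,y_N.
$$

However, $\hat\varphi_0(p)$ and $p\hat\varphi_1(p)$ each have one sign, so $\varphi_0(0)\varphi_1'(0)\ne0$. By parity, $\varphi_1(0)=\varphi_0'(0)=0$. The first two columns are thus independent. The vectors $\boldsymbol\varphi(y)$ span $\mathbb C^N$, so the other columns can be chosen to complete a basis. This is a contradiction.

## IV. Trap quenches: proof of slowing down

### A. A speed limit for the density

For a real profile $w_l$, let $\overline w(t)=N^{-1}\sum_j\langle w_{x_j}\rangle_t$.

**Result 3.** *Let $0<q\le1$ and $|\Delta|\le q^2$. Consider any pure or mixed state with $\langle H\rangle\le Nq^4$, and let $\delta=(\langle H\rangle-E_0)/N$. If $|\nabla w|\le1$ and $|\nabla^2w|\le q$, then for all $N$, $U$, $t$ and $t'$,*

$$
|\overline w(t)-\overline w(t')|\lesssim q\sqrt\delta\,|t-t'|+q.\tag{13}
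$$

The last term is a small fraction of a lattice spacing when $q$ is small. The derivation adapts the variational argument of Bloch's theorem on ground-state currents [14]. An ordinary phase twist would miss the factor $q$, so we combine it with a rotation on each rung.

*The twist.* Let $\sigma$ exchange $f$ and $g$, and put $a=w_x+\alpha(\nabla w)_x\sigma$. For $U\le1$ set $A=\sum_ja_j$. For $U>1$ define $A$ in the same way, but omit the $\sigma$ term on every rung holding more than one particle. In both cases $A$ commutes with $W$. In the second case it also commutes with $D$.

By Eqs. (5) and (7), we can choose $H_+=H+Cq^4N$ so that

$$
H_+\ge\tfrac12T_c+V+W+q^4N,\qquad \min(U,1)\,M\lesssim H_+ .\tag{14}
$$

*The double commutator.* We claim that

$$
\pm[A,[A,H]]\lesssim q^{-2}H_+ .\tag{15}
$$

On plaquette $l$, the bounded matrix $\tilde a=a-w_l$ equals $\nabla w_l\,(x-l+\alpha\sigma)+O(q)$. The operator $x-l+\alpha\sigma$ maps the constant vector $(1,0)$ into the kernel of $h_l$. Decomposing $v$ as $f_l(1,0)$ plus a remainder gives

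$$
h_l[\tilde av]\lesssim q^2|f_l|^2+|\nabla f_l|^2+|g_l|^2+|g_{l+1}|^2 .
$$

Now use $[a,[a,h_l]]=\tilde a^2h_l+h_l\tilde a^2-2\tilde ah_l\tilde a$, apply Cauchy-Schwarz, and sum over $l$:

$$
|\langle v,[a,[a,h]]v\rangle|\lesssim\|v\|h[v]^{1/2}+q^2\|v\|^2+\gamma[v]\lesssim q^2\|v\|^2+q^{-2}h[v].
$$

The term $2\Delta N_g$ contributes $O(q^2N)$. It remains to account for the interaction.

- For $U\le1$, the single and double commutators of $A$ with $V$ are sums of terms of norm $O(U)$, one for each pair of particles on the same rung. They are bounded by $CUM$.
- For $U>1$, these commutators vanish. The single and double commutators of $T_l$ with $A$, and with $\sum_ja_j$, conserve $m_l$ and have norm $O(m_l)$. The two versions agree when $m_l\le1$. Their difference, summed over $l$, is bounded by $CM$.

In either case the correction is at most $CH_+$ by Eq. (14). This proves Eq. (15).

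*The variational step.* At any time, define $G(\theta)=\langle e^{i\theta A}H_+e^{-i\theta A}\rangle\ge0$. Then $|G'(0)|=|\partial_t\langle A\rangle|$ and $|G''|\le Cq^{-2}G$. The even part of $G$ has zero slope at the origin, so

$$
G(\theta)+G(-\theta)\le2G(0)\cosh(\sqrt C\,\theta/q).
$$

Hence $|G''|\lesssim Nq^2$ for $|\theta|\le q$. The variational principle gives $G(\theta)-G(0)\ge-N\delta$ for either sign of $\theta$. Therefore

$$
|\theta|\,|G'(0)|\le N\delta+CNq^2\theta^2\qquad(|\theta|\le q).
$$

Equation (5) gives $\delta\lesssim q^4$, so we may take $|\theta|$ to be a small multiple of $\sqrt\delta/q$. This yields $|\partial_t\langle A\rangle|\lesssim Nq\sqrt\delta$. For $\delta=0$, let $\theta\to0$.

*Return to the density.* The $\sigma$ term of $a$ has expectation value $2\alpha\sum_l\nabla w_l\,\mathrm{Re}f_l^*g_l$. Insert Eq. (3), use $2\,\mathrm{Re}f^*\nabla f=\nabla|f|^2-|\nabla f|^2$, and sum by parts. The result is $O(q\|v\|^2+\|v\|h[v]^{1/2})$. Omitting multiply occupied rungs changes $A$ by $O(M)$. Thus

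$$
\langle A\rangle/N=\overline w+O(q),\tag{16}
$$

and Eq. (13) follows.

### B. Trap position quenches: dipole time

Let $X=\sum_jx_j$ and $Q=\sum_jk_j$. The operator $S=e^{-iQ}$ translates all particles by one rung and commutes with $T$ and $D$.

Choose a ground state $\psi_0$ of definite parity under the pseudo-inversion $(f_l,g_l)\to(f_{-l},-g_{-l})$ [3], so that $\langle X\rangle=0$. A sudden trap shift by an integer $d\ge1$ prepares the state $S^d\psi_0$. It has $\overline x(0)=d$ and exactly $\delta=\kappa d^2/2$.

The motion need not have a single frequency. We therefore use the first time $t_{1/2}$ at which $\overline x=d/2$. For a cosine this is one sixth of the period. Put

$$
q_d=(\kappa d^2)^{1/4},\qquad q=q_*+q_d+|\Delta|^{1/2}.
$$

**Result 4.** *If $q$ is small, then for all $N$, $U$ and $d$,*

$$
\omega_0t_{1/2}\gtrsim1/q.\tag{17}
$$

*If in addition $\Delta\ge-q_*^2$, $q_d^4\ge q_*^2(q_*^2+|\Delta|)$, and $Nq_d$ is small, then*

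$$
\omega_0t_{1/2}\asymp\frac1q\asymp\big(|K-K_c|+\sqrt\kappa\,d\big)^{-1/2}.\tag{18}
$$

In the critical window, for shifts from one site up to the order of the cloud radius, Eq. (17) gives

$$
\omega_0t_{1/2}\gtrsim\frac1{q_*}\gtrsim(\kappa N^2)^{-1/6}.
$$

The slowing down therefore survives as $N\to\infty$ at fixed small $\kappa N^2$, for any repulsion. For $d=\lceil2R\rceil$ and small $Nq_*$, Eq. (18) shows that the dependence of $1/q_*$ on $\kappa$, $N$ and $U$ is attained.

Equation (17) follows from Eq. (9) and Result 3, with $w_l=l$ and $q$ replaced by $Cq$. Indeed, these give $d/2\lesssim q\sqrt\kappa\,d\,t_{1/2}+q$.

Under the additional hypotheses, Eqs. (4), (5) and (9) give, at all times,

$$
\langle T_c+V+W+|\Delta|N_g\rangle\lesssim Nq_d^4 .\tag{19}
$$

By Eq. (4), $\overline{k^2}\lesssim\min(q_d^2,q_d^4/|\Delta|)$. Hence $|\langle\sin Q\rangle|\lesssim N\sqrt\kappa\,d/q$.

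The identity $[H,S]=\frac\kappa2(XS+SX)$ gives $\partial_t\langle\sin Q\rangle=-\kappa\,\mathrm{Re}\langle X\cos Q\rangle$. Equation (19) also gives $\|X\psi\|\lesssim Nd$ and $\|(1-\cos Q)\psi\|\le\frac12\|Q^2\psi\|\lesssim N^2q_d^2$. Therefore

$$
N^{-1}\partial_t\langle\sin Q\rangle=-\kappa\,\overline x+O(\kappa d\,N^2q_d^2).\tag{20}
$$

Until $t_{1/2}$ the right side is at most $-\kappa d/4$. Integration gives $\kappa d\,t_{1/2}\lesssim\sqrt\kappa\,d/q$, which proves Eq. (18).

### C. Trap position quenches: small shifts

At fixed $N$ we can determine the whole signal for small shifts, including the one-site shift of Ref. [3]. Let $\Psi_n$ be the limiting eigenvectors in Result 2, and let $\Omega_n=\mathcal E_n-\mathcal E_0$.

**Result 5.** *Take the limit (10) with $\varepsilon d\to0$, along a subsequence on which the eigenvectors converge. Then, uniformly for bounded $\tau=\beta\varepsilon^4t$,*

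$$
\frac{\overline x(t)}d\to\sum_n\nu_n\cos\Omega_n\tau,\qquad \nu_n=\frac{\Omega_n}N\Big|\Big\langle\Psi_n,\sum_jp_j\Psi_0\Big\rangle\Big|^2,\qquad\sum_n\nu_n=1 .\tag{21}
$$

No subsequence is needed if $\mathcal E_0$ is simple. The limit has no zero-frequency term, so it falls below $1/2$ in finite time. Thus $t_{1/2}\asymp\kappa^{-2/3}$ for these shifts, with constants depending on $N$, $\lambda$ and $u$. The bare trap period scales only as $\kappa^{-1/2}$.

For the proof, set $\chi=(S^d-1)\psi_0/(\varepsilon d)$. The fourth moments of the rescaled momenta are bounded, so $\chi$ converges in norm to $\Phi=-i\sum_jp_j\Psi_0$. Direct calculation gives

$$
(H-E_0)\chi=\beta\varepsilon^4S^d(2\varepsilon X+N\varepsilon d)\psi_0,\qquad\langle\chi,(H-E_0)\chi\rangle=N\beta\varepsilon^4 .
$$

Let $\chi_t=e^{-i(H-E_0)t}\chi$. The second identity and Eq. (5) bound $\|\varepsilon X\chi_t\|$ uniformly in time. Hence

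$$
N\overline x(t)/d=2\,\mathrm{Re}\langle\varepsilon X\psi_0,\chi_t\rangle+o(1).
$$

The first identity shows that $\langle\psi_n,2\varepsilon X\psi_0\rangle\to\Omega_n\langle\Psi_n,\Phi\rangle$ for each lattice eigenvector $\psi_n$. Now expand the scalar product in the $\psi_n$. The tail is uniformly small, because $\chi$ converges in norm and $\varepsilon X\psi_0$ is bounded. This gives Eq. (21), and the normalization follows from $\overline x(0)=d$.

### D. Trap strength quenches: breathing time

Start in the critical window, from a ground state for any trap strength between $\kappa/2$ and $2\kappa$. By Eqs. (5) and (9), the energy after the quench is $O(Nq_*^4)$.

Measure the width with $w_l=\sqrt{R^2+l^2}$, which satisfies $|\nabla w|\le1$ and $|\nabla^2w|\le1/R\le q_*$. Since $\overline w\ge R$, Result 3 gives

$$
\frac{|\overline w(t)-\overline w(0)|}{\overline w(0)}\lesssim q_*\,\omega_0t+q_*^2\tag{22}
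$$

for all $N$ and $U$ with $q_*$ small. A fixed relative change of width therefore takes a time at least of order $1/(q_*\omega_0)$.

## V. Large trap shifts: a critical Kohn theorem

For a quadratic band, the center of mass oscillates independently of the interaction [15]. On the ladder this theorem fails at finite nonzero $K$ [3]. Independence of $U$ returns for large shifts, with a different waveform.

Let $\mathrm{sl}$ be the lemniscatic sine, defined by $\mathrm{sl}''=-2\,\mathrm{sl}^3$, $\mathrm{sl}(0)=0$ and $\mathrm{sl}'(0)=1$. Put $k_d=(K_c\kappa d^2)^{1/4}$ and $t_d=k_d/(\kappa d)$.

**Result 6.** *Take any sequence of parameters in the critical window with $d/R\to\infty$ and $Nq_d\to0$. Both $N$ and $U$ may vary. Then, uniformly for bounded $t/t_d$,*

$$
\overline x(t)/d-\mathrm{sl}'(t/t_d)\to0 .\tag{23}
$$

*The period of the limiting motion is*

$$
\frac{\Gamma(1/4)^2}{\sqrt{2\pi}}\,t_d\approx5.244\,K_c^{1/4}\kappa^{-3/4}d^{-1/2}.\tag{24}
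$$

Here $\Gamma(1/4)$ is Euler's gamma function. Equation (23) is the classical orbit in a quartic band, and classical band orbits were used to interpret the experiment of Ref. [4]. What needs proof is that the interacting cloud stays on this orbit without losing a finite fraction of its energy to internal motion. We use a relative-energy argument of the kind employed in fluid dynamics [16].

For $w_l=l$, Appendix C gives

$$
N^{-1}\partial_t\langle A\rangle=4\beta\,\overline{k^3}+o(q_d^3).\tag{25}
$$

Now set $\tau=t/t_d$ and $p=k/k_d$. By Eqs. (4) and (19), the one-particle distribution of $p$ has a uniformly bounded fourth moment. Pass to a subsequence on which it converges weakly as a measure in $(\tau,p)$, on a bounded time interval. Moments up to third order then converge weakly in time. In this section, brackets around functions of $p$ refer to the limiting distribution.

By Eqs. (20) and (25), the functions $\langle A\rangle/(Nd)$ and $\langle\sin Q\rangle/(Nk_d)$ are uniformly Lipschitz. We may assume that they converge uniformly to $y(\tau)$ and $z(\tau)$. Equation (16) shows that $\overline x/d\to y$. The bound $|\sin Q-Q|\le N^2\sum_j|k_j|^3/6$ shows that $z=\langle p\rangle$. For almost every $\tau$ we obtain

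$$
y'=2\langle p^3\rangle,\qquad z'=-y,\qquad\langle p^4\rangle+y^2\le1,\qquad y(0)=1 .\tag{26}
$$

The inequality follows from $V\ge0$, Eq. (6), and the conserved energy $\langle H\rangle/N=\beta k_d^4[1+o(1)]$.

Compare this with $P=-\mathrm{sl}\,\tau$ and $Y=\mathrm{sl}'\,\tau$, which obey $P'=-Y$, $Y'=2P^3$ and $P^4+Y^2=1$. Put $r=p-P$ and

$$
F=-4P^3(z-P)-2Y(y-Y).
$$

Then $F(0)=0$, and Eq. (26) gives

$$
F\ge\langle r^2(r^2+4Pr+6P^2)\rangle+(y-Y)^2,\qquad F'=-4Y\langle r^2(r+3P)\rangle .
$$

The form $r^2+4Pr+6P^2$ is positive definite, so Hölder's inequality gives $|F'|\lesssim F^{3/4}$. Moreover,

$$
|4P(r+3P)|\le3(r^2+4Pr+6P^2),
$$

because $3r^2+8Pr+6P^2$ and $3r^2+16Pr+30P^2$ are nonnegative. This gives a second bound, $|F'|\le3|P'/P|\,F$.

Suppose that $F$ vanishes at a zero $\tau_0$ of $P$. The first bound gives $F\lesssim(\tau-\tau_0)^4$. The zero of $P$ is simple, so $F/|P|^3\to0$ as $\tau\downarrow\tau_0$. By the second bound, $F/|P|^3$ cannot increase while $|P|$ increases. Thus $F=0$ on that interval.

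Grönwall's inequality and continuity extend $F=0$ to the next zero of $P$. Induction from $\tau_0=0$ gives $y=Y$ at all times. Every subsequence has this same limit, which proves Eq. (23).

## VI. Summary and discussion

The slowing down observed numerically in Ref. [3] holds for the exact many-body dynamics, at any repulsion and any particle number, whenever $q_*$ is small. In the critical window, for quenches on the scale of the cloud or smaller, the slowing factor is at least of order $1/q_*$. At fixed $N$, the spectrum and the small-amplitude motion are governed by Eq. (11). For large shifts with $Nq_d\to0$, the motion has the closed form (23).

The lower bounds on the time place no separate restriction on $N$, but the matching upper bounds require fixed $N$ or small $Nq_d$. The latter condition keeps the total quasimomentum well inside the Brillouin zone and so excludes umklapp processes. We have not shown that Eq. (17) is sharp for a one-site shift as $N\to\infty$, and we have not optimized the constants.

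Our $K_c$ is the single-particle transition point. The results cover a window around it, and do not locate the transition of the uniform interacting gas. That question, and the large-$N$ behavior of the gas with $u=\infty$, remain open.

## Appendix A: Lower bound on the radius

Let $\rho$ be the root-mean-square radius of a ground state in the critical window. Equations (4), (5) and (9) give $\langle\Gamma\rangle\lesssim Nq_*^2$ and, for $U>0$, $\langle D\rangle\lesssim Nq_*^4/U$.

The identity $\|v\|^2=-\sum_ll\,\nabla|v_l|^2$ and Cauchy-Schwarz give $1\lesssim(1+\rho)q_*$. Thus $\rho\gtrsim1/q_*$, which proves the claim if $q_*^6\le300\kappa$.

Otherwise $N\ge16$, and Eq. (8) gives $R\lesssim N\min(1/q_*,\,U/q_*^4)$. On average at least $3N/4$ particles lie in $|l|\le2\rho$.

If $\rho\le N/32$, this region has at most $3N/8$ sites. Convexity gives $\langle D\rangle\gtrsim N^2/\rho$, so $\rho\gtrsim NU/q_*^4\gtrsim R$.

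If $\rho>N/32$, divide the ladder into boxes of $\ell=\lceil32\rho/N\rceil$ rungs. At most $N/4$ boxes meet the region, so on average at least $N/2$ particles share a box with another particle. We now use a local exclusion estimate, in the spirit of Ref. [17].

Fix the sites of all particles but one, and call the remaining wave function $v$. In a box containing an occupied site $o$, summing differences from $o$ gives

$$
\sum_{\rm box}|v|^2\lesssim \ell\,|v(o)|^2+\ell^2\gamma_{\rm box}[v].
$$

Summation over these boxes, the fixed sites and the particles yields $N\lesssim\ell\langle D\rangle+\ell^2\langle\Gamma\rangle$. Hence $\ell\gtrsim\min(1/q_*,\,U/q_*^4)$, and $\rho\ge N\ell/64\gtrsim R$.

## Appendix B: Convergence of the spectrum

The argument is one of variational convergence [18]. Constants here may depend on $N$ and $\lambda$. We represent lattice states isometrically as functions of $p_j=k_j/\varepsilon$, extended by zero outside the rescaled Brillouin zone.

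*Compactness.* Take normalized states with $\langle H\rangle\lesssim\varepsilon^4$. Equations (4) and (5) bound their fourth moments in $p$. The trap bounds their first $p$ derivatives inside the zone, since $W/(\beta\varepsilon^4)=\sum_j(\varepsilon x_j)^2$. By Rellich's theorem, a subsequence converges in norm to some $\Psi$. Only the component with all particles in $f$ survives, because $\langle N_g\rangle\lesssim\varepsilon^2$.

*Lower bound.* By Eq. (6), $e(\varepsilon p)/(\beta\varepsilon^4)$ tends to $p^4+\lambda p^2$ and is uniformly bounded below. Fatou's lemma gives the required lower bound for the kinetic term. Weak lower semicontinuity gives it for the trap.

For the interaction, the squared norm of the restriction to $x_1=x_2$ is $\varepsilon$ times the squared norm of

$$
(2\pi)^{-1/2}\int\hat\psi(p,\,p'-p,\,p_3,\dots)\,dp,
$$

with momenta taken modulo the zone. Split $\hat\psi$ at $\max_j|p_j|=\Lambda$. By Cauchy-Schwarz with weight $1+p_1^2$, the outer part contributes $O(1/\Lambda)$ in norm, both on the lattice and in the continuum. On the inner part, for small $\varepsilon$, the expression equals the continuum restriction and is continuous in $L^2$.

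Two particles in the $f$ component of one rung share a leg with probability $1/2$. Therefore

$$
\frac{\langle D\rangle}\varepsilon\to\frac12\sum_{i<j}\big\|\Psi|_{y_i=y_j}\big\|^2 .
$$

For finite $u$ this reproduces the interaction in Eq. (11). For $u=\infty$ it forces $\Psi$ to vanish at coincidence. In both cases $\liminf\langle H\rangle/(\beta\varepsilon^4)\ge\langle\Psi,\mathcal H\Psi\rangle$.

*Upper bound.* Sample a smooth, compactly supported, symmetric $\Psi$ on the lattice. In each variable apply the map

$$
f_l\mapsto\big(f_l,\ \alpha(f_{l+1}-f_{l-1})/2\big).
$$

This gives $\xi_l=-\nabla^3f_{l-1}/4$ and $\nabla g_l=\alpha(\nabla^2f_l+\nabla^2f_{l-1})/2$. By Eq. (2) and convergence of Riemann sums, the rescaled norm and energy tend to those of $\Psi$. Such functions are dense in the form domain for finite $u$.

For $u=\infty$, use functions supported away from coincidence. Their lattice versions have $D=0$ exactly for small $\varepsilon$. They are also dense. Indeed, any admissible $\Psi$ vanishes with its gradient at coincidence (Sec. III C), so its restriction to $y_1<\dots<y_N$, extended by zero, lies in $H^2$. Translate this restriction slightly into the wedge, cut it off, smooth it, and symmetrize.

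*Eigenvalues.* The upper construction is linear, so the min-max principle gives $\limsup E_n/(\beta\varepsilon^4)\le\mathcal E_n$. By compactness, the lattice eigenvectors have orthonormal limits along a diagonal subsequence. Applying the lower bound to their linear combinations gives the reverse inequality. The $n$th limit has energy at most $\mathcal E_n$ and is orthogonal to the earlier ones. By induction it is an eigenvector with eigenvalue $\mathcal E_n$.

## Appendix C: Velocity of the center of mass

For $a=x+\alpha\sigma$, the replacement $v\mapsto av$ changes the two quantities in Eq. (2) as follows:

$$
\xi_l\mapsto\big(l+\tfrac12\big)\xi_l+\Big(\alpha-\frac1{4\alpha}\Big)\nabla g_l,\qquad
\nabla g_l\mapsto\big(l+\tfrac12\big)\nabla g_l+\alpha(2\nabla f_l-\xi_l).
$$

The terms containing $l+\frac12$ drop out of the commutator. Thus

$$
\langle v,i[h,a]v\rangle=-\frac{4\alpha}c\,\mathrm{Im}\langle\nabla g,\nabla f\rangle+O(h[v])=-4\beta\,\mathrm{Im}\langle\nabla^2f,\nabla f\rangle+O(h[v]).
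$$

The second step uses Eq. (3), summation by parts, and $\|\nabla^2f\|^2\lesssim h[v]$.

In momentum space the main term is $16\beta\sin^2(k/2)\sin k=4\beta k^3+O(k^4)$, acting on $f$. On the $g$ component, $|k|^3\lesssim k^2$ is already controlled by $h$. Hence $i[h,a]=4\beta k^3+O(h)$.

The interaction corrections were bounded in Sec. IV A by $C\min(U,1)M$, whose expectation value is $O(Nq_d^4)$. The detuning contributes at most $C|\Delta|(N\langle N_g\rangle)^{1/2}\lesssim Nq_*^2q_d$. Since $q_d\to0$ and $q_*/q_d=(R/d)^{1/2}\to0$, both are $o(Nq_d^3)$. This proves Eq. (25).
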